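\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pp}{\mathbf p}

\begin{document}

\title{Chaotic dynamics at the edge of stable circular motion around\\ Tomimatsu--Sato and Manko \emph{et al.} sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubeibe, Pach\'on and Sanabria-G\'omez [Phys. Rev. D \textbf{75}, 023008 (2007)] found numerical chaos for some oblate members of the vacuum solution of Manko \emph{et al.} They judged the Tomimatsu--Sato $\delta=2$ spacetime to be integrable, and conjectured that chaos requires a free deformation parameter. We prove that every Tomimatsu--Sato spacetime with integer $\delta\ge2$ and rotation $|q|<1$ has Smale horseshoes of bounded timelike geodesics. They lie outside the ergoregion, arbitrarily close to a marginally stable circular orbit. We also prove that horseshoes accumulate at each marginally stable orbit of each non-Kerr vacuum solution of Manko \emph{et al.}, and that such an orbit exists whenever $|a-b|<m$. The proof uses no small deformation, genericity assumption or numerical input. If vertical oscillations crossed the homoclinic orbits without reflection, all high epicyclic resonances would be free of logarithmic terms. We exclude this by Hilbert's irreducibility theorem and reduction modulo a prime.
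\end{abstract}

\maketitle

\section{Introduction}

The exterior field of a compact star need not be that of a Kerr black hole, since rotation and internal stresses give the star its own quadrupole moment. Two families of exact solutions are often used to describe such sources. The Tomimatsu--Sato (TS) family \cite{TS,Yamazaki,Hori} is labelled by a positive integer $\delta$, with $\delta=1$ giving Kerr. Within it the deformation is fixed by the mass and the spin. Its $\delta=2$ member, whose global structure was studied by Kodama and Hikida \cite{Kodama}, was generalized by Manko \emph{et al.} \cite{Manko} to include an adjustable quadrupole. Berti and Stergioulas \cite{Berti} matched this generalization to rapidly rotating neutron stars.

Geodesic motion is integrable in Kerr \cite{Carter}, while Gu\'eron and Letelier \cite{GL} observed chaos around prolate deformations of black holes. Dubeibe, Pach\'on and Sanabria-G\'omez \cite{DPS} then computed Poincar\'e sections for the two families above. They saw chaos for some oblate solutions of Manko \emph{et al.}, but none for the neutron-star parameters of \cite{Berti} and none for TS with $\delta=2$. They concluded that the latter is integrable and conjectured that chaos needs an arbitrary deformation parameter. Han \cite{Han} objected that their chaotic orbits lie inside the star, and concluded from a numerical scan that exterior motion around oblate sources is regular.

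Later work concentrated on the static limit, the Zipoy--Voorhees metric. There Lukes-Gerakopoulos \cite{LG} found chaos numerically. For $\delta=2$, Kruglikov and Matveev \cite{KM} excluded an additional polynomial integral of degree at most six, and Maciejewski, Przybylska and Stachowiak \cite{MPS} excluded a meromorphic one. Vollmer \cite{Vollmer} excluded nontrivial Killing tensors up to valence seven for one rotating TS metric. These theorems concern first integrals and do not produce chaotic orbits. We know of no earlier proof of chaos for timelike geodesics in either family.

Here we prove chaos for all TS solutions with $\delta\ge2$, and for all non-Kerr vacuum solutions of Manko \emph{et al.} that have a marginally stable circular orbit. The chaotic geodesics come arbitrarily close to that orbit, which marks the inner edge of a thin accretion disk.

Homoclinic orbits have been used to find relativistic chaos since the perturbative work of Bombelli and Calzetta \cite{BC}. We use the nonperturbative criterion of Lerman \cite{Lerman} and Grotta Ragazzo \cite{Ragazzo}, which requires a certain reflection coefficient to be nonzero. Its relation to differential Galois theory is known \cite{MP,YY}. Near a marginally stable orbit the splitting is exponentially small, and the relevant constant is usually evaluated numerically \cite{GeL}. Our contribution is an arithmetic proof that the coefficient does not vanish. Its last step resembles Katz's study of the hypergeometric equation modulo primes \cite{Katz}.

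Section II isolates the property of the two families that we need. Section III states and proves the general theorem and applies it to each family. Section IV discusses its consequences and limits.

\section{The particular space-times}

We consider asymptotically flat vacuum metrics of mass $m>0$,
\begin{equation}
ds^2=f(dt-\omega\,d\varphi)^2-f^{-1}\rho^2d\varphi^2-e^{\psi}(d\rho^2+dz^2),\qquad e^\psi=e^{2\gamma}/f,
\label{metric}
\end{equation}
whose functions are even in $z$. Spheroidal coordinates are defined by $r=\kappa x$, $\rho^2=(r^2-\kappa^2)(1-y^2)$ and $z=ry$. Both families satisfy the following condition.

\medskip\noindent\textbf{Condition (R).} \emph{For some real $\kappa^2$, of either sign or zero, the restrictions of $f$, $\omega$ and $e^\psi$ to $z=0$ are rational functions of $r=(\rho^2+\kappa^2)^{1/2}$, with $e^\psi=1+2m/r+O(r^{-2})$ at infinity. At $r=0$, $f$ is finite and nonzero, $\omega$ is finite, and $e^\psi$ has a pole of order $2N$, where $N\ge2$ is an integer different from $5$.}
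\medskip

The point $r=0$ need not belong to the spacetime. The Kerr metric has $N=1$.

\subsection{Case I: The Tomimatsu--Sato solutions}

Let $p^2+q^2=1$, $p>0$ and $\kappa=mp/\delta$. The Ernst potential is a ratio $\alpha/\beta$ of polynomials in $x,y$, and \cite{TS,Yamazaki,Hori}
\begin{equation}
f=\frac AB,\qquad \omega=\frac{2mq(1-y^2)C}{A},\qquad e^{2\gamma}=\frac{A}{p^{2\delta}(x^2-y^2)^{\delta^2}}.
\end{equation}
Here $C$ is a polynomial, $A=|\alpha|^2-|\beta|^2$ and $B=|\alpha+\beta|^2$. Moreover,
\begin{equation}
A=\det\left[\frac{p^2(x^2-1)^{i+j-1}+q^2(y^2-1)^{i+j-1}}{i+j-1}\right]\Big/\det\left[\frac1{i+j-1}\right],\qquad 1\le i,j\le\delta .
\label{hankel}
\end{equation}
At real points $B=0$ implies $A=0$, and (\ref{hankel}) gives $A(0,0)=(-1)^\delta$. Hence (R) holds with $N=\delta^2$ for all $\delta\ge2$.

\subsection{Case II: The solution of Manko et al.}

The vacuum solution has parameters $m$, $a=J/m$ and $b$, with $|a-b|\ne m$. Put
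\begin{equation}
c=a-b,\quad d=\frac{m^2-c^2}4,\quad \kappa^2=d-\frac{m^2b^2}{4d},\quad e=2d-bc=\frac{m^2-a^2+b^2}2,\quad D_0=\frac{m^2e^2}{4d}.
\end{equation}
The metric functions are
\begin{equation}
f=\frac{\mathsf E}{\mathsf D},\qquad e^{2\gamma}=\frac{\mathsf E}{16(r^2-\kappa^2y^2)^4},\qquad \omega=-\frac{(1-y^2)\mathsf F}{\mathsf E},
\end{equation}
where $\mathsf E,\mathsf D,\mathsf F$ are the polynomials in $r,y$ given in \cite{Manko,DPS}. They make sense for every real $\kappa^2$. On $y=0$ they give
\begin{gather}
\mathsf D=R(r)^2,\qquad R(r)=4r^4-D_0+2mr(2r^2-e),\nonumber\\
\mathsf E=(4r^4-8dr^2+D_0)^2-16c^2r^4\rho^2=R(r)R(-r).
\label{mankoeq}
\end{gather}
The factorization follows from $4d+c^2=m^2$, $4dD_0=m^2e^2$ and $4d^2+D_0+c^2\kappa^2=m^2e$. Thus
\begin{equation}
f=R(-r)/R(r),\qquad e^\psi=R(r)^2/(16r^8).
\end{equation}
If $e\ne0$, then $R(0)\neq0$ and (R) holds with $N=4$. The remaining case, $b^2=a^2-m^2$, is Kerr \cite{Manko,Berti}. The choice $b=0$, $|a|<m$ gives TS with $\delta=2$.

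\section{Geodesic dynamics for test particles}

Let $g$ be the $(t,\varphi)$ block of (\ref{metric}) and $G=g^{-1}$, so that $\det G=-\rho^{-2}$. For fixed $\pp=(p_t,p_\varphi)=(E,L)$, geodesics are governed by
\begin{equation}
H=\tfrac12e^{-\psi}(P_\rho^2+P_z^2)-\tfrac12W,\qquad W=\pp^TG\pp=\frac{E^2}f-\frac{f(L+\omega E)^2}{\rho^2}.
\end{equation}
Particles of unit mass have $H=-1/2$.

With $M_\rho=gG_\rho$ and $M_z=gG_z$, the vacuum equations read \cite{BZ}
\[
(\rho M_\rho)_\rho+(\rho M_z)_z=0,\qquad \psi_\rho=-\frac1\rho+\frac\rho4\tr(M_\rho^2-M_z^2),\qquad \psi_z=\frac\rho2\tr(M_\rho M_z).
\]
From now on a prime denotes $\partial_\rho$ on $z=0$. There $M_z=0$ and $M_\rho^2=-2M_\rho/\rho+\rho^2(\det G')I$, by the Cayley--Hamilton identity. The second equation, the first, and the $z$ derivative of the third then give, respectively,
\begin{equation}
\psi'=\tfrac12\rho^3\det G',\qquad W_{zz}=-W''-\frac{3W'}\rho+\frac{2\psi'W}\rho,\qquad \psi_{zz}=-\psi''-\frac{\psi'}\rho .
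\label{vac}
\end{equation}

A timelike circular orbit of radius $\rho_0$ satisfies $W=1$ and $W'=0$. If $\psi'<0$, the two roots $E:L$ of $W'=0$ are distinct, so the orbit belongs to an analytic family $\pp(\rho_0)$. Write $w(\rho_0)=W''(\rho_0)$ along this family. The orbit is radially stable if $w<0$ and unstable if $w>0$.

We call the orbit of radius $\rho_s$ \emph{marginally stable} if $\psi'(\rho_s)<0$ and $w$ changes sign at $\rho_s$. It is understood that $\rho>0$, $r>0$, and that the metric is analytic there. By (\ref{vac}), $W_{zz}<0$ on this orbit, so it is vertically stable.

\begin{theorem}
Suppose that (\ref{metric}) satisfies (R) and has a marginally stable orbit. Let $\mathcal U$ be any neighborhood of this orbit in the variables $(\rho,z,P_\rho,P_z,E,L)$. For a nonempty open set of values $(E,L)$, the flow on $H=-1/2$ has a hyperbolic periodic orbit with a transverse homoclinic orbit, both contained in $\mathcal U$. Consequently $\mathcal U$ contains a compact invariant Smale horseshoe, with positive topological entropy.
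\end{theorem}

The proof occupies Secs.~III\,A--C. It concerns small vertical displacements $\eta$ from the equatorial motion that has the constants $\pp(\rho_0)$. Set $W_0=W(\rho_0)$, $U=e^\psi(W-W_0)$ and $d\sigma=e^{-\psi}d\tau$, where $\tau$ is proper time. Then $\rho_\sigma^2=U$ and $\eta_{\sigma\sigma}=\frac12U_{zz}\eta$. Equivalently,
\begin{equation}
\eta''+\frac12\left(\psi'+\frac{W'}{W-W_0}\right)\eta'-\frac12\left(\psi_{zz}+\frac{W_{zz}}{W-W_0}\right)\eta=0 .
\label{nve}
\end{equation}
This equation depends on $\pp$ only through $E:L$. If $w\neq0$, it has a regular singular point at $\rho_0$ with exponents $\pm\nu$, where
\begin{equation}
\nu^2=\frac{W_{zz}}{W''}\bigg|_{\rho_0}=-1+\frac{2\psi'W}{\rho W''}\bigg|_{\rho_0}.
\label{nu}
\end{equation}
For a stable orbit, $\nu$ is the ratio of the vertical to the radial epicyclic frequency. We call a positive integer $n$ \emph{closed} if the family contains an orbit with $\nu=n/2$ for which (\ref{nve}) has no logarithmic solution at $\rho_0$.

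\subsection{Homoclinic orbits and resonances}

Unstable circular orbits near $\rho_s$ are saddle-centers of $H$. Along an equatorial homoclinic orbit to such a point, the solution $\eta$ that is asymptotic to $e^{i\Omega\sigma}$ in the past is asymptotic to $c_+e^{i\Omega\sigma}+c_-e^{-i\Omega\sigma}$ in the future. We say that the orbit \emph{reflects} if $c_-\ne0$. This property is the same in proper time. We use the following result \cite{Lerman,Ragazzo,Yagasaki}; see also \cite[Secs.~2.1 and 3]{YY}.

\medskip\noindent\textbf{Saddle-center theorem.} \emph{Let an analytic Hamiltonian system with two degrees of freedom have an invariant symplectic plane containing an orbit homoclinic to a saddle-center. If this orbit reflects, then every sufficiently small Lyapunov periodic orbit has homoclinic orbits close to it that are transverse within their energy level.}

\begin{lemma}
Every unstable circular orbit close to $\rho_s$ has an equatorial homoclinic orbit, which shrinks to the marginally stable orbit as $\rho_0\to\rho_s$. Either all these homoclinic orbits reflect, except for at most a sequence of radii tending to $\rho_s$, or every sufficiently large integer is closed.
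\end{lemma}

\emph{Proof.} Let a dot denote the derivative along the family. Differentiating $W=1$ and $W'=0$ gives $\dot\pp^TG\pp=0$ and $\dot\pp^TG'\pp=-w/2$. The vectors $G\pp$ and $G'\pp$ are independent, because $\det G'\ne0$, $\pp^TG'\pp=0$ and $\pp^TG\pp=1$. Therefore
\begin{equation}
\dot\pp=w\,\mathbf v,\qquad \mathbf v^TG\pp=0,
\label{pdot}
\end{equation}
with $\mathbf v$ analytic and nonzero. Write $W(\rho;u)$ for the potential with constants $\pp(u)$. It follows that $\partial_uW(\rho;u)=-w(u)(\rho-u)k(\rho,u)$, with $k$ analytic and $k(u,u)=1$. Since $W(\rho;\rho)=1$,
\[
W(\rho;\rho_0)-1=\int_{\rho_0}^\rho w(u)(\rho-u)k(\rho,u)\,du .
\]
Let $w(u)=w_j(u-\rho_s)^j+\cdots$, where $w_j\neq0$ and $j$ is odd. Put $\rho_0=\rho_s+\epsilon$ and $\rho=\rho_s+\epsilon\xi$. Then
\begin{equation}
W-1=\frac{w_j\epsilon^{j+2}}{(j+1)(j+2)}\left[\xi^{j+2}-(j+2)\xi+j+1+O(\epsilon)\right].
\end{equation}
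The polynomial has a double zero at $1$ and a simple zero $\xi_1<-1$, and is positive between them. The simple zero continues to a turning point $\rho_1(\epsilon)$, holomorphic in $\epsilon$. When $w(\rho_0)>0$, the motion between $\rho_0$ and $\rho_1$ is the homoclinic orbit.

Write $\rho=\rho_0+(\rho_1-\rho_0)\chi$. Then
\[
U=\tfrac12U''(\rho_0)(\rho_1-\rho_0)^2\chi^2(1-\chi)\Gamma(\chi,\epsilon),
\]
where $\Gamma$ is holomorphic and nonzero near $[0,1]\times\{0\}$, and $\Gamma(0,\epsilon)=1$. Define $s$ by $d/ds=\chi\sqrt{(1-\chi)\Gamma}\,d/d\chi$, with $s=0$ at $\chi=1$. For real $\epsilon$ the function $\chi(s)$ is even and tends to zero as $s\to\pm\infty$. Equation (\ref{nve}) becomes
\begin{equation}
\eta_{ss}=\nu^2V\eta,\qquad V=U_{zz}(\rho)/U_{zz}(\rho_0)=1+O(\epsilon).
\label{schr}
\end{equation}
Let $\eta_\pm=\chi^{\pm\nu}[1+O(\chi)]$ be the Frobenius solutions at $s=-\infty$, and set
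\[
\Phi(\epsilon)=\frac{d}{ds}(\eta_+\eta_-)\Big|_{s=0}.
\]
The Frobenius solutions are meromorphic in $\nu$, with poles only where $2\nu$ is an integer. Their continuation to the turning point is holomorphic in the parameters, as one sees in the coordinate $\sqrt{1-\chi}$. Their product is even in $\nu$, and $\nu^2$ has a pole of order $j$ at $\epsilon=0$. Hence $\Phi$ is meromorphic in a punctured disk about $\epsilon=0$.

On the unstable side, $\nu$ is imaginary and $s$ is a constant multiple of $\sigma$. Reflection is absent exactly when $\eta_+(s)$ is proportional to $\eta_-(-s)$. The Wronskian of these two solutions is $-\Phi$. So the first alternative holds unless $\Phi\equiv0$.

Suppose that $\Phi\equiv0$, and pass to the stable side, where $\nu\to+\infty$ as $\epsilon\to0$. For each large $n$ choose $\epsilon_n$ with $2\nu=n$. As $\epsilon\to\epsilon_n$, the Frobenius recurrence gives $(n-2\nu)\eta_-\to C_n\eta_+$, and $C_n=0$ exactly when there is no logarithmic solution. Multiplying $\Phi=0$ by $n-2\nu$ and taking the limit yields
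\[
C_n\,\eta_+\,\frac{d\eta_+}{ds}\Big|_{s=0}=0 .
\]
Since $\nu^2V>0$ in (\ref{schr}), the decaying solution $\eta_+$ is positive, convex and strictly increasing on $(-\infty,0]$. Thus $C_n=0$, and $n$ is closed. \hfill$\square$

\subsection{A hypergeometric limit}

We now regard the circular orbits algebraically. Let $r_0$ be the value of $r$ at $\rho_0$. By (\ref{vac}), the quadratic equation $W_r(r_0)=0$ for $E:L$ has discriminant $-2r\psi_r$, up to a square. This function is $4m/r+\cdots$ at infinity, so it is not a square in $\mathbb C(r)$. The two families of circular orbits therefore form a single irreducible curve. Its function field is
\[
\mathbb K=K(r_0,L/E),
\]
where $K\subset\mathbb C$ is a finitely generated field containing the constants of the metric. We enlarge $K$ when needed.

With $r=r_0(1+\zeta)$, equations (\ref{vac}) and (\ref{nve}) give
\begin{equation}
\zeta^2\eta_{\zeta\zeta}+\zeta\mathcal A\,\eta_\zeta+\mathcal C\,\eta=0,
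\label{frob}
\end{equation}
where
\begin{align}
\mathcal A&=r_0\zeta\left[\frac{\kappa^2}{r\rho^2}+\frac{\psi_r}2+\frac{W_r}{2(W-W_0)}\right],\nonumber\\
\mathcal C&=\frac{r_0^2\zeta^2}2\left[\psi_{rr}+\frac{\kappa^2+r^2}{r\rho^2}\psi_r+\frac1{W-W_0}\left(W_{rr}+\frac{\kappa^2+3r^2}{r\rho^2}W_r-\frac{2r\psi_r}{\rho^2}W\right)\right].
\label{AC}
\end{align}
The coefficients of $\mathcal A=\sum\mathcal A_j\zeta^j$ and $\mathcal C=\sum\mathcal C_j\zeta^j$ lie in $\mathbb K$, with $\mathcal A_0=1$ and $\mathcal C_0=-\nu^2$.

\begin{lemma}
There are a finitely generated ring $\Lambda$ with fraction field $K$ and an embedding $\mathbb K\subset K((r_0))$ such that all $\mathcal A_j,\mathcal C_j$ belong to $\Lambda[[r_0]]$. At $r_0=0$,
\begin{equation}
\mathcal A=1-\frac{(N+1)\zeta}{1+\zeta},\qquad \mathcal C=-\nu_*^2-\frac\zeta{1+\zeta}+\frac{2N\zeta^2}{(1+\zeta)^2},
\label{limit}
\end{equation}
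where $\operatorname{Re}\nu_*^2<0$. In particular, $\nu_*$ is not rational.
\end{lemma}

\emph{Proof.} By (R), $\psi_r=-2N/r+O(1)$ at $r=0$.

Suppose first that $\kappa\ne0$. Then $G$ is holomorphic and invertible at $r=0$. In a suitable complex basis,
\[
G=I+rG_1+r^2G_2+\cdots,\qquad \det G=(1-r^2/\kappa^2)^{-1}.
\]
The first equation in (\ref{vac}) gives $\det G_1=-4N/\kappa^2$. Expanding the determinant gives $\tr G_1=0$ and $\kappa^2\tr G_2=4N+1$. The symmetric matrix $G_1$ has distinct, opposite eigenvalues. Hence the two solutions of $\pp^TG_1\pp=0$ can be chosen as an orthonormal basis $\pp_\pm$. The numbers $\vartheta_\pm=\kappa^2\pp_\pm^TG_2\pp_\pm$ satisfy
\[
\vartheta_++\vartheta_-=4N+1 .
\]
Choose a sign for which $\operatorname{Re}\vartheta\ge2N+\frac12$. The corresponding simple root extends to a power series $\pp(r_0)$, which defines the embedding. Then
\[
W=1+O(r,r_0),\qquad W-W_0=(r-r_0)^2\left[\vartheta/\kappa^2+O(r,r_0)\right].
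\]
Substitution in (\ref{AC}) gives (\ref{limit}) with $\nu_*^2=-1+2N/\vartheta$. Since $|2N/\vartheta|<1$, its real part is negative.

If $\kappa=0$, write $f=f_0+O(r)$ and $\omega=\omega_0+\omega_1r+O(r^2)$. The leading term of the first equation in (\ref{vac}) is $f_0^2\omega_1^2=4N$. Take $E=1$ and $L=-\omega_0+r_0\lambda$. The circularity condition is $2f_0\lambda(\lambda+\omega_1)+O(r_0)=0$. Choose its simple root $\lambda=-\omega_1+O(r_0)$. Then
\[
f_0W=1-\frac{4N\zeta^2}{(1+\zeta)^2}+O(r_0),
\]
and $W-W_0$ is $\zeta^2$ times an invertible series. Substitution again gives (\ref{limit}), now with $\nu_*^2=-1/2$.

In both cases, $\mathcal A$ and $\mathcal C$ are built from finitely many constants by finitely many operations. These are ring operations, differentiation, exact division by monomials, inversion of series with nonzero constant term, and lifting of a simple root. Each requires inverting at most one constant. This proves the assertion about $\Lambda$. \hfill$\square$

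\medskip
For a positive integer $n$, define $u_0=1$ and
\begin{align}
k(n-k)u_k&=\sum_{j=1}^k\left[(k-j-\tfrac n2)\mathcal A_j+\mathcal C_j\right]u_{k-j}\qquad(0<k<n),\nonumber\\
\Pi_n&=\sum_{j=1}^n\left[(\tfrac n2-j)\mathcal A_j+\mathcal C_j\right]u_{n-j}.
\end{align}
At an orbit with $\nu=n/2$, this is the recurrence for a solution $\zeta^{-n/2}\sum u_k\zeta^k$ of (\ref{frob}). Logarithms are absent exactly when $\Pi_n=0$. The element $\Pi_n\in\mathbb K$ is a polynomial in the $\mathcal A_j,\mathcal C_j$ with $1\le j\le n$, and its rational coefficients have no odd prime $\ge n$ in their denominators.

The value $\Pi_n(0)$ at $r_0=0$ does not involve $\nu_*$. To compute it, replace $\nu_*$ by $n/2$ in (\ref{limit}) and put $\eta=(1+\zeta)^2\zeta^{-n/2}\sum v_k\zeta^k$, with $v_0=1$. The recurrence becomes $(k+1)(n-k-1)v_{k+1}=h_n(k)v_k$, where
\begin{equation}
h_n(k)=k(k-n)+(N-3)\left(\tfrac n2-k\right)+1 .
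\label{h}
\end{equation}
The obstruction is $h_n(n-1)v_{n-1}$, so
\begin{equation}
\Pi_n(0)=\frac1{[(n-1)!]^2}\prod_{k=0}^{n-1}h_n(k).
\label{product}
\end{equation}
As a check, for the Kerr value $N=1$ the last factor always vanishes.

\subsection{Reduction modulo a prime}

\begin{lemma}
Infinitely many positive integers are not closed.
\end{lemma}

\emph{Proof.} Assume that all large integers are closed. The resonant orbits are far from $r_0=0$ in the usual sense. We shall show that they have algebraic conjugates that reduce to $r_0=0$ modulo a prime.

\emph{Step 1: Irreducibility.} Choose a generator of $\mathbb K$ over $K(\nu^2)$ that is integral over $K[\nu^2]$. In its monic minimal polynomial replace $\nu^2$ by $T^2/4$, and call the result $\mathcal M(T,Z)$. The function $\nu^2$ has a pole of odd order at the marginally stable orbit. It is therefore not a square, even over $\mathbb C$, and $\mathcal M$ is absolutely irreducible.

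Hilbert's irreducibility theorem, in its quantitative form \cite[Ch.~9]{Serre}, says that over a number field $\mathcal M(n,Z)$ is reducible for only $O(X^{1/2})$ integers $1\le n\le X$. The same bound holds over $K$. Indeed, place the coefficients in an integrally closed, finitely generated subring of $K$. By the Bertini--Noether theorem this ring has a specialization to a number field that keeps $\mathcal M$ absolutely irreducible. Every monic factorization of $\mathcal M(n,Z)$ specializes with it.

Call $n$ \emph{good} if it is closed and $\mathcal M(n,Z)$ is irreducible over $K$. All but $O(X^{1/2})$ integers in $[0,X]$ are good. For good $n$, the function $4\nu^2-n^2$ vanishes at exactly one place of $\mathbb K/K$. Since $n$ is closed, $\Pi_n$ vanishes at that place.

Consider the algebra generated over $K$ by the $\mathcal A_j,\mathcal C_j$ with $0\le j\le n$. Each of its maximal ideals that contains $4\nu^2-n^2$ is the center of a place of $\mathbb K$, and hence contains $\Pi_n$. The Nullstellensatz and Lemma~2 now give
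\begin{equation}
\lambda_n\Pi_n^{\,k_n}=(4\nu^2-n^2)Q_n,\qquad 0\ne\lambda_n\in\Lambda,\quad Q_n\in\Lambda[[r_0]],\quad k_n\ge1 .
\label{null}
\end{equation}

\emph{Step 2: Choice of the prime.} Enlarge $\Lambda$ and $K$ so that $\Lambda$ contains $\nu_*$ and $1/2$. Invert in $\Lambda$ one nonzero coefficient of a positive power of $r_0$ in the nonconstant series $\nu^2$. Also invert the finitely many numbers
\begin{equation}
1-kk'+\nu_*(k'-k),\qquad k,k'\in\mathbb Z_{\ge0},\quad k+k'=N-3 .
\label{units}
\end{equation}
They are nonzero: as $\nu_*\notin\mathbb Q$, vanishing would require $k=k'=1$, that is, $N=5$.

Choose a homomorphism from $\Lambda$ to a number field under which $\nu_*$ remains irrational. This is automatic if $\nu_*$ is algebraic. If it is transcendental, all but finitely many algebraic values can be prescribed. Let $\mu\in\mathbb Z[T]$ be the minimal polynomial of the image of $2\nu_*$.

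By Chebotarev's theorem, at least a constant times $X/\log X$ primes $\ell\in[X/2,X]$ split completely in this number field. For large $X$, each gives a homomorphism $\Lambda\to\mathbb F_\ell$. Let $n\in[0,\ell-1]$ represent the image of $2\nu_*$, and put $n'=\ell-n$. Then $\ell$ divides $\mu(n)$ and $\mu(-n')$.

A given integer $k\in[0,X]$ can thus occur as $n$ or $n'$ only if $\ell$ divides $\mu(k)\mu(-k)$. This is a nonzero integer bounded by a fixed power of $X$, so it has $O(1)$ prime factors in $[X/2,X]$. Integers that are not good therefore exclude only $O(X^{1/2})$ primes. Fix a prime $\ell>N$ for which both $n$ and $n'$ are good.

\emph{Step 3: Reduction.} There is a discrete valuation ring $\mathcal O$ of $K$ that dominates the localization of $\Lambda$ at the kernel of $\Lambda\to\mathbb F_\ell$ \cite{Stacks}. Let $\pi$ be its uniformizer. Since $n<\ell$, we have $\Pi_n\in\mathcal O[[r_0]]$. The element $\pi$ is prime in $\mathcal O[[r_0]]$. It does not divide $4\nu^2-n^2$, because one coefficient of that series is a unit. Hence (\ref{null}) implies $Q_n/\lambda_n\in\mathcal O[[r_0]]$.

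Set $r_0=0$ and use $4\nu_*^2\equiv n^2\pmod\pi$. The same argument applies to $n'$, and we obtain
\begin{equation}
\Pi_n(0)\equiv\Pi_{n'}(0)\equiv0\pmod\ell .
\end{equation}

\emph{Step 4: Contradiction.} By (\ref{product}) there are integers $0\le k<n$ and $0\le k'<n'$ with $h_n(k)\equiv h_{n'}(k')\equiv0$. Since $n'\equiv-n$, formula (\ref{h}) gives $h_{n'}(k')\equiv h_n(k'+n)$. Thus $k$ and $k'+n$ are distinct roots of the monic quadratic $h_n$ in $\mathbb F_\ell$. Their sum must be $n+N-3$, so
\[
k+k'\equiv N-3\pmod\ell,\qquad 0\le k+k'\le\ell-2 .
\]
For $N=2$ this is impossible. For $N\ge3$ it forces $k+k'=N-3$. But then
\[
0\equiv h_n(k)\equiv1-kk'+\nu_*(k'-k),
\]
although the numbers (\ref{units}) are units of $\Lambda$. \hfill$\square$

\medskip
\emph{Proof of Theorem 1.} By Lemmas 1 and 3, there are reflecting homoclinic orbits arbitrarily close to the marginally stable orbit. The saddle-center theorem gives transverse homoclinic orbits on levels $H=-\mu_0^2/2$, with $\mu_0$ arbitrarily close to $1$. Dividing all momenta by $\mu_0$ restores unit mass. Transversality persists under small changes of $(E,L)$, and the Smale--Birkhoff theorem supplies the horseshoe \cite{Moser}. \hfill$\square$

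\subsection{Existence of marginally stable orbits}

The following criterion uses the familiar link between light rings and unstable timelike orbits; compare \cite{DHR}.

\begin{lemma}
Suppose that the metric is analytic along the equator for $\rho>\rho_e\geq0$, with $f>0$ and $f'>0$ there. If $\rho/f\to\infty$ as $\rho\downarrow\rho_e$, there is a marginally stable orbit with $\rho_s>\rho_e$.
\end{lemma}

\emph{Proof.} A Killing direction $u$ generates a circular geodesic when $g'(u,u)=0$. The null directions are $n_\pm=(\omega\pm\rho/f)\partial_t+\partial_\varphi$. Differentiating $g(n_\pm,n_\pm)=0$ gives
\[
g'(n_\pm,n_\pm)=-2\rho\,(\rho/f\pm\omega)' .
\]
Both values are negative at large radius, but their sum $-4\rho(\rho/f)'$ is positive somewhere. Let $\rho_l>\rho_e$ be the largest radius at which one of them vanishes, say the one for $n_+$.

We have $g'(\partial_t,\partial_t)=f'>0$. For $\rho>\rho_l$, the form $g'$ therefore has one simple zero in each of the two timelike sectors between $\partial_t$ and $n_\pm$. In particular it is indefinite, so $\psi'<0$. As $\rho\downarrow\rho_l$, the zero in the $+$ sector tends to $n_+$, since $n_+$ is a zero of the nonzero limiting form and the other zero stays in the opposite sector. Along this family $E\to\infty$. At large radius, $E=1-m/(2\rho)+\cdots$. Hence $E$ is not monotone.

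In (\ref{pdot}), $G\pp$ is the four-velocity, whose $\varphi$ component is nonzero. The $E$ component of $\mathbf v$ therefore never vanishes, and $w$ must change sign. \hfill$\square$

\subsection{Case I: Tomimatsu--Sato solutions}

\begin{corollary}
For every integer $\delta\ge2$ and every $|q|<1$, the TS spacetime has a marginally stable orbit outside its ergoregion. Horseshoes of bounded timelike geodesics accumulate at each of its marginally stable orbits.
\end{corollary}

\emph{Proof.} We check Lemma~4. For $q=0$ it applies directly to $f=[(x-1)/(x+1)]^\delta$. Let $q\ne0$. On $y=0$, the entries in the numerator of (\ref{hankel}) are
\[
p^2\int_{-1}^{x^2-1}u^{i+j-2}\,du-\int_{-1}^0u^{i+j-2}\,du .
\]
Map $[-1,x^2-1]$ affinely to $[0,1]$. Let $\mathbf e(u)$ be the column of orthonormal polynomials of degrees $0,\dots,\delta-1$ on $[0,1]$. Then
\begin{equation}
e^{2\gamma}=\det\left[I-p^{-2}S(x^{-2})\right],\qquad S(v)=\int_0^v\mathbf e(u)\mathbf e(u)^T\,du .
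\end{equation}
Since $S(0)=0$, $S(1)=I$ and $p<1$, the matrix $I-p^{-2}S(v)$ is positive definite up to a first zero $v_e\in(0,1)$ of its determinant. Before that zero,
\[
\frac{d(2\gamma)}{dv}=-p^{-2}\,\mathbf e^T(I-p^{-2}S)^{-1}\mathbf e<0 .
\]
Let $\rho_e>0$ correspond to $v_e$. For $\rho>\rho_e$ we have $A>0$, so the metric is analytic and $f>0$. Also $\gamma'>0$, and $\gamma'\to\infty$ at $\rho_e$. The equation for $\psi_\rho$ is equivalent to
\[
(f'/f)^2=4\gamma'/\rho+f^2\omega'^2/\rho^2 .
\]
Thus $f'$ never vanishes, and it is positive as at infinity. Moreover, $f'/f\to\infty$ at $\rho_e$. Since $f$ is rational in $r$ and $0<f<1$, this forces $f\to0$. Lemma~4 and Theorem~1 apply. \hfill$\square$

\subsection{Case II: Manko et al. solution}

\begin{corollary}
In every non-Kerr vacuum solution of Manko \emph{et al.}, horseshoes of bounded timelike geodesics accumulate at each marginally stable orbit. If $|a-b|<m$, at least one such orbit exists outside the ergoregion.
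\end{corollary}

\emph{Proof.} The first statement is Theorem~1. For the second, $0<4d\le m^2$ implies $e_1:=\sqrt{D_0}\ge|e|>0$. From (\ref{mankoeq}),
\[
f=\frac{1-\Theta}{1+\Theta},\qquad \Theta=\frac{mr}{e_1}\left[\frac{e_1-e}{2r^2-e_1}+\frac{e_1+e}{2r^2+e_1}\right].
\]
If $c\ne0$, then $e_1>|e|$, and $\Theta$ decreases strictly from $\infty$ to $0$ on $2r^2>e_1$. Let $r_e$ be the point where $\Theta=1$. The first expression for $\mathsf E$ in (\ref{mankoeq}) vanishes there, so $\rho_e^2\ge0$. If $c=0$, then $f=[(2r-m)/(2r+m)]^2$, and we take $r_e=m/2$, where $\rho_e^2=b^2$.

In both cases $R(\pm r)>0$ and $f'>0$ for $r>r_e$. Also $f=O(r-r_e)$, while $\rho^2\ge r^2-r_e^2$. Hence $\rho/f\to\infty$, and Lemma~4 applies. \hfill$\square$

\section{Concluding remarks}

Among the Tomimatsu--Sato solutions, only Kerr has integrable timelike geodesics. Indeed, the transverse homoclinic orbits exclude a nonconstant real-analytic integral on the corresponding energy levels \cite{Moser}. The integrability claim of \cite{DPS} is therefore false for every value of the spin. So is the conjecture made there, since a TS solution with fixed $\delta$ has no adjustable deformation parameter.

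For the solution of Manko \emph{et al.}, isolated numerical examples are replaced by a theorem with no exceptional non-Kerr parameters. The members with $|a-b|<m$ are all oblate, because their quadrupole moment is $-m[d+m^2b^2/(4d)+bc+c^2]<0$. Whenever a stellar surface lies inside a marginally stable orbit, there are chaotic geodesics entirely outside the star, contrary to the conclusion of \cite{Han}. By transversality, each horseshoe also survives a sufficiently small charge or magnetic moment of the source.

We have not estimated the size of the chaotic layers, nor shown that they have positive measure. The horseshoes occur at energies for which the potential well has a narrow neck, although their own orbits stay bounded for all proper time. Their extreme thinness near a marginally stable orbit would explain why Poincar\'e sections miss them. Our argument does not decide the case of the solutions with $|a-b|>m$ that have no marginally stable orbit.

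\end{document}
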